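\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\imag}{\mathbf i}
\newcommand{\eig}{\textnormal{eig}}
\newcommand{\fdd}{\stackrel{\textnormal{f.d.d.}}{=}}
\newcommand{\wt}{\widetilde}

\title{On the time reversibility of operator fractional L\'evy motion:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boniece and Didier characterized time reversibility for moving average and real harmonizable operator fractional L\'evy motion (ofLm). Their proof rests on the isomorphism theorem for minimal stochastic integral representations. We give a short proof of both characterizations in which the only fact needed about infinite divisibility is the uniqueness of the L\'evy measure of a random vector. For a fixed Hurst matrix, we show that the law of each type of ofLm determines a single L\'evy measure, on which time reversal acts by a linear involution. In the time domain, this follows from one application of dominated convergence; in the Fourier domain, from the injectivity of the Fourier transform. Minimality is not assumed, and the coefficient matrices are allowed to be singular.
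\end{abstract}

\section{Introduction}

An $\R^p$-valued stochastic process $X=\{X(t)\}_{t\in\R}$ is \emph{time-reversible} when
\[
\{X(-t)\}_{t\in\R}\fdd\{X(t)\}_{t\in\R},
\]
that is, when the two sides have the same finite-dimensional distributions. This paper concerns the reversibility of \emph{operator fractional L\'evy motion} (ofLm), which is obtained by integrating the kernels of operator fractional Brownian motion (ofBm) against pure jump noise of finite variance. The time domain kernel gives \emph{moving average} ofLm (maofLm), and the Fourier domain kernel gives \emph{real harmonizable} ofLm (rhofLm). The two classes were constructed by Boniece and Didier (2022), and extend the scalar models of Marquardt (2006) and Benassi et al.\ (2002).

For linear time series, it has long been known that reversibility is a severe restriction outside the Gaussian setting (Weiss (1975); for the multivariate case, Tong and Zhang (2005) and Chan et al.\ (2006)). For ofBm, it is a property of the covariance, and was characterized by Didier and Pipiras (2011). For ofLm, necessary and sufficient conditions are given by the two theorems in Section 4 of Boniece and Didier (2022), whose arXiv version is the one we refer to throughout. Sufficiency is a change of variables. To obtain necessity, those authors assume that the integral representation is minimal, and adapt a theorem of Kabluchko and Stoev (2016) to get a measure space isomorphism between the kernel and its time reversal. They then compute this isomorphism, through a case analysis involving Jordan blocks in the time domain and through repeated differentiation in the Fourier domain. We know of no other proof.

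In this paper, we prove both theorems without constructing any such map (Theorems \ref{t:ma} and \ref{t:rh}). We absorb the coefficient matrices into the L\'evy measure of the noise, and show that the resulting measure is determined by the law of the process (Propositions \ref{p:ma} and \ref{p:rh}). Since time reversal changes this measure by a linear involution, reversibility amounts to invariance under the involution. The main observation concerns the time domain. A jump at time $s$ contributes a path whose increments over $[r,2r]$ and $[-2r,-r]$, once rescaled, reveal the size of the jump as $r\to\infty$. The limit does not depend on $s$, so the jump time can be integrated out and never has to be identified.

Several ingredients come from earlier work. The reflection symmetries of the kernels, the symmetrization of the L\'evy measure in the Fourier domain, and the idea of examining the time domain kernel at large times are all present in Boniece and Didier (2022). Weighting a L\'evy measure by a square to make it finite is the device behind Kolmogorov's canonical representation (see Billingsley (1995), Section 28). Our Fourier domain argument follows the known method of recovering the noise from the closed linear span of the kernels, which was used for moving averages by Cohen and Maejima (2011) and Sauri (2015). A precedent for Proposition \ref{p:ma} in the scalar stable case is the work of Cambanis and Maejima (1989), where linear fractional stable motions with different coefficients are told apart.

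Section \ref{s:prelim} collects the standard facts we use. Section \ref{s:oflm} defines the processes and states the two identifiability results, and Section \ref{s:rev} states the characterizations of time reversibility. The proofs are in Appendices \ref{a:oflm} and \ref{a:rev}. Appendix \ref{a:min}, on which nothing else depends, discusses minimality.

\section{Preliminaries}\label{s:prelim}

We write $M(p,\R)$ and $M(p,\C)$ for the real and complex $p\times p$ matrices, $^*$ for the conjugate transpose, and $\Re\,\eig(H)$ for the set of real parts of the eigenvalues of $H$. For $D\in M(p,\R)$, let $u_+^D=u^D=\exp\{D\log u\}$ if $u>0$, let $u_+^D=0$ if $u\le0$, and let $u_-^D=(-u)_+^D$. The space $\C^p$ is identified with $\R^{2p}$ when convenient.

By a \emph{L\'evy measure} we always mean a Borel measure $\mu$ on a Euclidean space such that $\mu(\{0\})=0$ and $\int\|z\|^2\mu(dz)<\infty$. If $T$ is a real-linear map, $T_\#\mu$ denotes the image of $\mu$ under $T$, with any mass at the origin deleted. This is again a L\'evy measure, and $S_\#T_\#\mu=(ST)_\#\mu$.

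\subsection{Stochastic integrals}

Let $\wt N$ be a compensated Poisson random measure with $\sigma$-finite intensity $\kappa$. The integral $\int f\,d\wt N$ is defined for $\R^n$-valued $f\in L^2(\kappa)$, is linear in $f$, and satisfies $\E\|\int f\,d\wt N\|^2=\int\|f\|^2d\kappa$ and
\begin{equation}\label{e:chf}
\E\exp\Big\{\imag u^*\!\int f\,d\wt N\Big\}=\exp\Big\{\int\big(e^{\imag u^*f}-1-\imag u^*f\big)\,d\kappa\Big\},\quad u\in\R^n
\end{equation}
(see Rajput and Rosi\'nski (1989), or Sato (1999), Section 19). Hence, the integral is infinitely divisible, and its L\'evy measure is the restriction of $\kappa\circ f^{-1}$ to $\R^n\setminus\{0\}$. An infinitely divisible law on $\R^n$ has only one L\'evy measure (Sato (1999), Theorem 8.1). So, if $\int f\,d\wt N$ and $\int f'\,d\wt N'$ have the same law, where $\wt N'$ has intensity $\kappa'$, then
\begin{equation}\label{e:unique}
\int F(f)\,d\kappa=\int F(f')\,d\kappa'\quad\text{for all Borel }F:\R^n\to[0,\infty)\text{ with }F(0)=0.
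\end{equation}
For a L\'evy measure $\mu$, we let $\wt N_\mu$ denote a compensated Poisson random measure whose intensity is the product of Lebesgue measure on $\R$ and $\mu$.

\subsection{The fractional kernels}

Fix a Hurst matrix $H\in M(p,\R)$ with $\Re\,\eig(H)\subseteq(0,1)$, and put $D=H-(1/2)I$. For $t\in\R$, define
\begin{align}
k_t(s,w)&=\{(t-s)_+^D-(-s)_+^D\}\,a+\{(t-s)_-^D-(-s)_-^D\}\,b,\quad s\in\R,\ w=(a,b)\in\R^{2p},\label{e:k}\\
e_t(x)&=\frac{e^{\imag tx}-1}{\imag x},\quad x\ne0.\label{e:e}
\end{align}
There is $\delta\in(0,1/2)$ such that $\|u^{\pm D}\|\le C\max(u^\delta,u^{-\delta})$ for $u>0$. By the mean value theorem, $k_t(s,w)=O(|s|^{\delta-1})$ as $|s|\to\infty$. Also, $|e_t(x)|\le\min(|t|,2/|x|)$. Thus, $k_t(\cdot,w)$ is square integrable on $\R$, and $e_t(x)x^{-D}$ is square integrable on $(0,\infty)$. Directly from the definitions,
\begin{equation}\label{e:reflect}
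k_{-t}(s,(a,b))=k_t(-s,(b,a)),\qquad e_t(-x)=\overline{e_t(x)},\qquad e_{-t}(x)=-\overline{e_t(x)}.
\end{equation}

\section{Operator fractional L\'evy motion}\label{s:oflm}

The following are the processes to which the theorems of Boniece and Didier (2022) apply. We omit their requirement that the marginal laws be proper, since it plays no role here.

\begin{definition}\label{d:ma}
Suppose $\Re\,\eig(H)\subseteq(0,1)\setminus\{1/2\}$. Given $M_+,M_-\in M(p,\R)$ and a L\'evy measure $\mu$ on $\R^p$, the associated \emph{maofLm} is
\[
X_H(t)=\int_{\R\times\R^p}g_t(s)z\,\wt N_\mu(ds,dz),\qquad g_t(s)z:=k_t\big(s,(M_+z,M_-z)\big).
\]
\end{definition}

\begin{definition}\label{d:rh}
Suppose $\Re\,\eig(H)\subseteq(0,1)$. Given $A\in M(p,\C)$ and a L\'evy measure $\mu$ on $\C^p$, the associated \emph{rhofLm} is
\[
\wt X_H(t)=\int_{\R\times\C^p}2\Re\big(\wt g_t(x)z\big)\,\wt N_\mu(dx,dz),\qquad \wt g_t(x):=e_t(x)\{x_+^{-D}A+x_-^{-D}\overline A\}.
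\]
We write $\wt\mu(dz)=\frac12\{\mu(dz)+\mu(\overline{dz})\}$ for the symmetrization of $\mu$ under conjugation.
\end{definition}

To remove the coefficient matrices, consider, for L\'evy measures $\rho$ on $\R^{2p}$ and $\tau$ on $\C^p$, the processes
\[
Y_\rho(t)=\int_{\R\times\R^{2p}}k_t(s,w)\,\wt N_\rho(ds,dw),\qquad
Z_\tau(t)=\int_{(0,\infty)\times\C^p}2\Re\big(e_t(x)x^{-D}w\big)\,\wt N_\tau(dx,dw).
\]
Let $(M_+,M_-)$ stand for the map $z\mapsto(M_+z,M_-z)$. Changing variables in \eqref{e:chf} gives
\begin{equation}\label{e:reduce}
X_H\fdd Y_\rho\ \text{ with }\rho=(M_+,M_-)_\#\mu,\qquad\qquad
\wt X_H\fdd Z_\tau\ \text{ with }\tau=2A_\#\wt\mu.
\end{equation}
For the second relation, one first folds the negative frequencies onto the positive ones, using $\Re(\wt g_t(-x)z)=\Re(\wt g_t(x)\overline z)$; this replaces $\mu$ with $2\wt\mu$.

The next two propositions state that, once $H$ is fixed, $\rho$ and $\tau$ are identifiable.

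\begin{proposition}\label{p:ma}
Suppose $\Re\,\eig(H)\subseteq(0,1)\setminus\{1/2\}$. Then $Y_\rho\fdd Y_{\rho'}$ if and only if $\rho=\rho'$.
\end{proposition}

\begin{proposition}\label{p:rh}
Suppose $\Re\,\eig(H)\subseteq(0,1)$. Then $Z_\tau\fdd Z_{\tau'}$ if and only if $\tau=\tau'$.
\end{proposition}

\section{Time reversibility}\label{s:rev}

In each of the theorems below, part $(i)$ is a criterion for arbitrary coefficient matrices. Part $(ii)$ is the characterization of Boniece and Didier (2022), with their minimality hypothesis removed. We start with the time domain.

\begin{theorem}\label{t:ma}
Let $X_H$ be a maofLm as in Definition \ref{d:ma}.
\begin{itemize}
\item[$(i)$] $X_H$ is time-reversible if and only if
\begin{equation}\label{e:crit_ma}
(M_+,M_-)_\#\mu=(M_-,M_+)_\#\mu.
\end{equation}
\item[$(ii)$] Suppose $M_+$ and $M_-$ are invertible. Then $X_H$ is time-reversible if and only if both of the following hold:
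\begin{itemize}
\item[$(a)$] $M_-^{-1}M_+z=M_+^{-1}M_-z$ for $\mu$-a.e.\ $z$;
\item[$(b)$] $\mu$ is invariant under $z\mapsto M_+^{-1}M_-z$.
\end{itemize}
Moreover, $(a)$ is equivalent to
\begin{itemize}
\item[$(a')$] for every $t\in\R$,
\[
g_{-t}(s)z=g_t(-s)M_-^{-1}M_+z=g_t(-s)M_+^{-1}M_-z\quad ds\otimes\mu(dz)\text{-a.e.}
\]
\end{itemize}
\end{itemize}
\end{theorem}

\begin{example}
Part $(i)$ covers the causal case $M_-=0$, which includes the scalar process of Marquardt (2006) and lies outside the scope of part $(ii)$. The two sides of \eqref{e:crit_ma} are then carried by $\R^p\times\{0\}$ and $\{0\}\times\R^p$, so they agree only if both vanish. Hence, no nonzero causal maofLm is time-reversible.
\end{example}

The Fourier domain counterpart reads as follows.

\begin{theorem}\label{t:rh}
Let $\wt X_H$ be a rhofLm as in Definition \ref{d:rh}.
\begin{itemize}
\item[$(i)$] $\wt X_H$ is time-reversible if and only if
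\begin{equation}\label{e:crit_rh}
A_\#\wt\mu=(-\overline A)_\#\wt\mu.
\end{equation}
\item[$(ii)$] Suppose $A$ is invertible. Then $\wt X_H$ is time-reversible if and only if $\wt\mu$ is invariant under $z\mapsto-A^{-1}\overline Az$.
\end{itemize}
\end{theorem}

\begin{remark}
Boniece and Didier (2022) ask when their minimality hypothesis is satisfied. For maofLm with invertible $M_\pm$, it always is; see Appendix \ref{a:min}.
\end{remark}

\section{Conclusion}

For a fixed Hurst matrix, the law of an ofLm corresponds to exactly one L\'evy measure, namely $\rho$ or $\tau$ in \eqref{e:reduce}. Time reversal acts on $\rho$ by exchanging two components, and on $\tau$ by $w\mapsto-\overline w$. The reversibility criteria express invariance under these maps. As in the original theorem, the time domain result excludes Hurst matrices with an eigenvalue of real part $1/2$. For those, the moving average kernel need not have the form \eqref{e:k}, and we have not treated them.

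\appendix

\section{Proofs: Section \ref{s:oflm}}\label{a:oflm}

In both propositions, the ``if'' part is immediate from \eqref{e:chf}.

\begin{proof}[\textsc{Proof of Proposition \ref{p:ma}}]
The matrix $B=2^D-I$ is invertible, because $|2^d|=2^{\Re d}\ne1$ for every eigenvalue $d$ of $D$. Consider the quadratic form
\[
q(w)=\int_\R\|k_1(s,w)\|^2\,ds,\quad w=(a,b)\in\R^{2p}.
\]
The function $k_1(\cdot,w)$ is continuous at $s=-1$ and at $s=2$, where its values are $Ba$ and $-Bb$. Therefore,
\begin{equation}\label{e:q}
0<q(w)\le C\|w\|^2,\quad w\ne0.
\end{equation}
For $r>0$, define the $\R^{2p}$-valued function
\[
\pi_r=\Big(B^{-1}r^{-D}(k_{2r}-k_r),\ B^{-1}r^{-D}(k_{-2r}-k_{-r})\Big).
\]
As soon as $r>|s|$, expression \eqref{e:k} gives
\begin{equation}\label{e:pi}
\pi_r(s,w)=\Big(B^{-1}\big\{(2-\tfrac sr)^D-(1-\tfrac sr)^D\big\}a,\ B^{-1}\big\{(2+\tfrac sr)^D-(1+\tfrac sr)^D\big\}b\Big).
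\end{equation}
Hence, $\pi_r(s,w)\to w$ as $r\to\infty$, for every $(s,w)$.

Now suppose $Y_\rho\fdd Y_{\rho'}$, and let $\varphi:\R^{2p}\to[0,1]$ be continuous. The product $\|k_1\|^2\varphi(\pi_r)$ is a nonnegative Borel function of the vector $(k_1,k_r,k_{2r},k_{-r},k_{-2r})$, and it is zero when that vector is zero. So, \eqref{e:unique} yields
\[
\iint\|k_1(s,w)\|^2\varphi(\pi_r(s,w))\,ds\,\rho(dw)=\iint\|k_1(s,w)\|^2\varphi(\pi_r(s,w))\,ds\,\rho'(dw).
\]
The integrands are dominated by $\|k_1\|^2$, which is integrable by \eqref{e:q}. Letting $r\to\infty$, we get
\[
\int\varphi(w)q(w)\,\rho(dw)=\int\varphi(w)q(w)\,\rho'(dw).
\]
Since $\varphi$ is arbitrary, the finite measures $q\rho$ and $q\rho'$ coincide. As $q>0$ off the origin, $\rho=\rho'$.
\end{proof}

\begin{proof}[\textsc{Proof of Proposition \ref{p:rh}}]
Regard $\mathcal H=L^2((0,\infty),\C^p)$ as a real Hilbert space with inner product $\Re\int_0^\infty h(x)^*f(x)\,dx$. We first show that the functions
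\[
h_{t,u}(x)=\overline{e_t(x)}\,x^{-D^*}u,\quad t\in\R,\ u\in\R^p,
\]
have dense real span in $\mathcal H$. If $f\in\mathcal H$ is orthogonal to all of them, then $\Re\int_0^\infty e_t(x)x^{-D}f(x)\,dx=0$ for all $t$. Since $e_{t+1}(x)-e_t(x)=e^{\imag tx}e_1(x)$, it follows that
\[
\Re\int_0^\infty e^{\imag tx}G(x)\,dx=0,\quad t\in\R,\qquad\text{where }G(x)=e_1(x)x^{-D}f(x).
\]
By the Cauchy--Schwarz inequality, $G$ is integrable. The display says that its extension to $\R$ by $G(-x)=\overline{G(x)}$ has zero Fourier transform. Thus, $G=0$ a.e. As $x^{-D}$ is invertible and $e_1$ has only countably many zeros, $f=0$ a.e.

Next, let
\[
J_\tau(h)=\int_{(0,\infty)\times\C^p}2\Re\big(h(x)^*w\big)\,\wt N_\tau(dx,dw),\quad h\in\mathcal H.
\]
This map is real-linear, and $J_\tau(h_{t,u})=u^*Z_\tau(t)$. It is continuous in mean square, because $\E J_\tau(h)^2\le4\|h\|_{\mathcal H}^2\int\|w\|^2\tau(dw)$. If $Z_\tau\fdd Z_{\tau'}$, then $J_\tau(h)$ and $J_{\tau'}(h)$ have the same law for $h$ in the span of the $h_{t,u}$, and hence for all $h\in\mathcal H$. Take $h=\frac12v1_{(0,1]}$, $v\in\C^p$. By the Cram\'er--Wold device, the random vectors $\int_{(0,1]\times\C^p}w\,d\wt N_\tau$ and $\int_{(0,1]\times\C^p}w\,d\wt N_{\tau'}$ have the same law. Their L\'evy measures are $\tau$ and $\tau'$, so $\tau=\tau'$.
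\end{proof}

\section{Proofs: Section \ref{s:rev}}\label{a:rev}

\begin{proof}[\textsc{Proof of Theorem \ref{t:ma}}]
By \eqref{e:reflect} and the substitution $s\mapsto-s$ in \eqref{e:chf}, the process $\{X_H(-t)\}_{t\in\R}$ has the law of the maofLm with $M_+$ and $M_-$ interchanged. So, $(i)$ follows from \eqref{e:reduce} and Proposition \ref{p:ma}.

For $(ii)$, put $T=M_+^{-1}M_-$, so that $(a)$ reads $T^2z=z$ $\mu$-a.e.\ and $(b)$ reads $T_\#\mu=\mu$. Applying $M_+^{-1}$ to both components shows that \eqref{e:crit_ma} is equivalent to
\begin{equation}\label{e:graph}
(I,T)_\#\mu=(T,I)_\#\mu.
\end{equation}
If \eqref{e:graph} holds, its first marginals give $(b)$. The left-hand side is carried by the graph of $T$, hence so is the right-hand side, which gives $(a)$. Conversely, under $(a)$ and $(b)$,
\[
(I,T)_\#\mu=(I,T)_\#T_\#\mu=(T,T^2)_\#\mu=(T,I)_\#\mu.
\]

Finally, by \eqref{e:reflect} and the linearity of $k_t$ in $w$,
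\[
g_t(-s)Tz-g_{-t}(s)z=k_t\big(-s,(0,M_-(T-T^{-1})z)\big).
\]
So, $(a)$ implies $(a')$. Conversely, $(a')$ with $t=1$ gives $q\big((0,M_-(T-T^{-1})z)\big)=0$ for $\mu$-a.e.\ $z$, and $(a)$ follows from \eqref{e:q}.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{t:rh}}]
By \eqref{e:reflect}, and since $x^{-D}$ is real,
\[
\Re\big(e_{-t}(x)x^{-D}w\big)=\Re\big(e_t(x)x^{-D}(-\overline w)\big).
\]
Hence, $\{Z_\tau(-t)\}_{t\in\R}\fdd Z_{\tau'}$, where $\tau'$ is the image of $\tau$ under $w\mapsto-\overline w$. For $\tau=2A_\#\wt\mu$, we have $\tau'=2(-\overline A)_\#\wt\mu$, because $\wt\mu$ is invariant under conjugation. Now $(i)$ follows from \eqref{e:reduce} and Proposition \ref{p:rh}. Applying $A^{-1}$ to both sides of \eqref{e:crit_rh} gives $(ii)$.
\end{proof}

\section{On minimality}\label{a:min}

A family $\{f_t\}_{t\in\R}$ on a measure space is \emph{minimal} if it generates the $\sigma$-algebra up to null sets, and there is no set of positive measure on which every $f_t$ vanishes a.e.\ (Kabluchko and Stoev (2016)).

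\begin{proposition}
In Definition \ref{d:ma}, suppose $M_+$ is invertible. Then the family $f_t(s,z)=g_t(s)z$, $t\in\R$, is minimal on $\R\times\R^p$ with its Borel sets and the measure $ds\otimes\mu(dz)$.
\end{proposition}

\begin{proof}
Let $a=M_+z$, and let $r\to\infty$ through the integers. By \eqref{e:pi} and differentiation in $1/r$,
\[
r^{-D}(f_{2r}-f_r)\to Ba,\qquad r\big\{r^{-D}(f_{2r}-f_r)-Ba\big\}\to D(I-2^{D-I})\,sa.
\]
The matrices $B$, $D$ and $I-2^{D-I}$ are invertible, since $0<|\Re d|<1/2$ for every eigenvalue $d$ of $D$. So, $z$ and $sz$ are measurable with respect to $\sigma(f_t:t\in\R)$, and so is $s1_{\{z\ne0\}}$. The first limit also shows that $f_r=0$ for all integers $r$ only where $z=0$. Since $\{z=0\}$ is a null set, both requirements hold.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCI} Benassi, A., Cohen, S. and Istas, J. (2002), `Identification and properties of real harmonizable fractional L\'evy motions', \emph{Bernoulli} \textbf{8}, 97--115.

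\bibitem{Bi} Billingsley, P. (1995), \emph{Probability and Measure}, 3rd edn, Wiley.

\bibitem{BD} Boniece, B. C. and Didier, G. (2022), `On operator fractional L\'evy motion: integral representations and time-reversibility', \emph{Advances in Applied Probability} \textbf{54}, 493--535. Preprint arXiv:2101.03592 (2021).

\bibitem{CaM} Cambanis, S. and Maejima, M. (1989), `Two classes of self-similar stable processes with stationary increments', \emph{Stochastic Processes and their Applications} \textbf{32}, 305--329.

\bibitem{CHT} Chan, K.-S., Ho, L.-H. and Tong, H. (2006), `A note on time-reversibility of multivariate linear processes', \emph{Biometrika} \textbf{93}, 221--227.

\bibitem{CoM} Cohen, S. and Maejima, M. (2011), `Selfdecomposability of moving average fractional L\'evy processes', \emph{Statistics and Probability Letters} \textbf{81}, 1664--1669.

\bibitem{DP} Didier, G. and Pipiras, V. (2011), `Integral representations and properties of operator fractional Brownian motions', \emph{Bernoulli} \textbf{17}, 1--33.

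\bibitem{KS} Kabluchko, Z. and Stoev, S. (2016), `Stochastic integral representations and classification of sum- and max-infinitely divisible processes', \emph{Bernoulli} \textbf{22}, 107--142.

\bibitem{Ma} Marquardt, T. (2006), `Fractional L\'evy processes with an application to long memory moving average processes', \emph{Bernoulli} \textbf{12}, 1099--1126.

\bibitem{RR} Rajput, B. S. and Rosi\'nski, J. (1989), `Spectral representations of infinitely divisible processes', \emph{Probability Theory and Related Fields} \textbf{82}, 451--487.

\bibitem{Sato} Sato, K. (1999), \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press.

\bibitem{Sauri} Sauri, O. (2015), `Invertibility of infinitely divisible continuous-time moving average processes', arXiv:1505.00196.

\bibitem{TZ} Tong, H. and Zhang, Z. (2005), `On time-reversibility of multivariate linear processes', \emph{Statistica Sinica} \textbf{15}, 495--504.

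\bibitem{We} Weiss, G. (1975), `Time-reversibility of linear stochastic processes', \emph{Journal of Applied Probability} \textbf{12}, 831--836.

\end{thebibliography}

\end{document}
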